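\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newcommand{\K}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cD}{\mathcal D}

\title{A short proof of the Jacobi--Bernoulli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merkulov proved that there is a unique normalized morphism from the operad of formal homogeneous spaces to the operad of Lie pairs, and that its coefficients are the Bernoulli numbers. We give a short self-contained proof. Existence follows from a one-line computation, because the exponential of a derivation preserves brackets. Uniqueness holds because a totally symmetric multilinear Lie polynomial in two or more variables is zero. The proof uses no enveloping algebra, no formula for the derivative of the exponential, no differential or functional equation, and no property of the Bernoulli numbers beyond their definition.
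\end{abstract}

\maketitle

\section{The theorem}

We work over a field $\K$ of characteristic zero. The Bernoulli numbers are defined by
\[
\beta(t)=\frac{t}{e^t-1}=\sum_{n\ge0}\frac{B_n}{n!}\,t^n .
\]
For $I\subset[n]=\{1,\dots,n\}$ we write $x_I$ for the list $(x_i)_{i\in I}$. In a list of arguments, $x^n$ stands for $x$ repeated $n$ times.

We recall three operads from \cite{Me}. Each has two colours, $\fg$ and $\fh$.

The operad $\LP$ of \emph{Lie pairs} is generated by a Lie bracket in each colour and an operation $\phi\colon\fg\to\fh$, subject to $\phi[a,b]=[\phi a,\phi b]$.

The operad $\HS$ of \emph{formal homogeneous spaces} is generated by a Lie bracket on $\fg$ and operations $f_n\colon\fg\otimes S^n\fh\to\fh$ for $n\ge0$, subject to
\begin{equation}\tag{$E_n$}
f_n([a,b];x_{[n]})=\sum_{I\sqcup J=[n]}\Big(f_{|J|+1}\big(b;f_{|I|}(a;x_I),x_J\big)-f_{|J|+1}\big(a;f_{|I|}(b;x_I),x_J\big)\Big)
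\end{equation}
for all $n\ge0$. These relations say that $a\mapsto\sum_n f_n(a;x^n)/n!$ is a Lie homomorphism from $\fg$ to the formal vector fields on $\fh$.

The dg operad $(\HS_\infty,\delta)$ is freely generated by operations $\ell_m\colon\Lambda^m\fg\to\fg$ of degree $2-m$ ($m\ge2$) and $f_{m,n}\colon\Lambda^m\fg\otimes S^n\fh\to\fh$ of degree $1-m$ ($m\ge1$, $n\ge0$). We write $\ell_2=[\ ,\ ]$ and $f_{1,n}=f_n$. The differential has degree $+1$. We need only its values on the generators of degree $-1$: $\delta\ell_3$ is the Jacobi expression, and $\delta f_{2,n}$ is the difference of the two sides of $(E_n)$.\footnote{Our signs are those of relation (3) of \cite{Me} and of the proof of Theorem 4.1.1 there. In the arXiv text, the formula for $\delta$ in Theorem 2.6.1 has the opposite relative sign. The rescaling $f_{m,n}\mapsto(-1)^nf_{m,n}$ interchanges the two conventions and fixes $f_0$.}

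\begin{theorem}[{Merkulov \cite[Theorem 4.1.1]{Me}}]
There is a unique morphism of two-coloured dg operads $JB\colon(\HS_\infty,\delta)\to(\LP,0)$ that sends $\ell_2$ to the bracket of $\fg$ and $f_0$ to $\phi$. It kills the generators of nonzero degree, factors through $\HS$, and satisfies
\begin{equation}\label{eq:JB}
JB(f_n)(a;x_1,\dots,x_n)=\frac{B_n}{n!}\sum_{\sigma\in S_n}[\dots[[\phi a,x_{\sigma(1)}],x_{\sigma(2)}],\dots,x_{\sigma(n)}].
\end{equation}
\end{theorem}

In particular, for every homomorphism $\phi\colon\fg\to\fh$ of Lie algebras, $\fg$ acts on the vector space $\fh$ by the formal vector fields $x\mapsto\beta(-\operatorname{ad}x)\,\phi(a)$. Since the theorem is about operads, it applies in any dimension, and also to graded and dg Lie algebras. This is the main theorem of \cite{Me}. The other results of that paper, on minimal resolutions and $L_\infty$-morphisms, are neither used nor reproved here.

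\section{Earlier proofs, and what is new}

Merkulov derives a recursion for the coefficients, which gives uniqueness. For existence he cites Ran \cite[(1.2.4)]{Ran}, who proves the required identity by developing families of Lie identities and quadratic Bernoulli identities. Several other proofs of the existence statement are known, in different languages. The three shortest that we know are the following.

\begin{enumerate}
\item \emph{The classical proof.} The vector fields in question are the invariant vector fields of a group in exponential coordinates, a fact going back to F.~Schur, Poincar\'e and Hausdorff. In algebraic form, one shows that they satisfy $D_a(e^x)=e^xa$ in an associative algebra. This needs the formula for the derivative of the exponential. To return to the Lie algebra, it also needs the embedding into the enveloping algebra, usually taken from the Poincar\'e--Birkhoff--Witt theorem. Durov, Meljanac, Samsarov and \v Skoda \cite{DMSS} give proofs by formal groups and by Hopf algebras, as well as a direct tensor calculation. A recent argument of this type, in other coordinates, is in \cite[\S2.1]{BLM}.

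\item \emph{Petracci's proof} \cite{Pe}. She proves a formula for the derivative of $\varphi(\operatorname{ad}x)a$, turns the problem into a functional equation in two variables for the series $\varphi$, and reduces that to the functional equation of the exponential. She also obtains uniqueness, using a linear independence result in free Lie algebras and a classification of universal formulas.

\item \emph{The proof of Lawrence and Sullivan} \cite[Theorem 1]{LS}. Existence follows from the identity $\partial^2=0$ in their graded Lie model of the interval, on setting one endpoint to zero. They introduce a time variable, solve the gauge flow, and then derive and solve a second differential equation for the curvature along the flow. See \cite[Theorem 1.4]{BFMT} for a uniqueness theorem in that setting.
\end{enumerate}

There is also a proof by homotopy transfer, due to Fiorenza and Manetti \cite{FM}, and one by differentiating the matrix $e^{\operatorname{ad}x}$, due to Meljanac, Kre\v si\'c-Juri\'c and Martini\'c \cite{MKM}.

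\smallskip
\noindent\textbf{What is new.} Only the proof is new. We put the vector fields and the Lie elements into one ungraded Lie algebra, a semidirect product. There the Bernoulli vector field $D_a$ is characterized by the equation
\[
e^{-\operatorname{ad}x}(D_a)=D_a+a,
\]
and existence follows by taking the bracket of two such equations. This one step replaces the derivative formula and the embedding theorem in (1), the derivative formula and the functional equation in (2), and the two differential equations in (3). For uniqueness we use the same induction on $n$ as Merkulov. However, a symmetry argument removes the need to find the general form of $f_n$ or to compute with coefficients.

The ingredients are standard. Formula \eqref{eq:gauge} below is the usual formula for a gauge transformation \cite{GM}, and writing it as an adjoint action after adjoining a differential is a familiar device in deformation theory (see \cite{Ma}). The idea of obtaining the Bernoulli series by solving a gauge equation for the derivation is that of Lawrence and Sullivan, whose proof is the closest to ours. We have not found the commutator argument \eqref{eq:key} in the literature.

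\section{The proof}

\subsection{Unwinding the definitions}
The operad $\LP$ is concentrated in degree $0$. So a morphism $\HS_\infty\to\LP$ kills all generators of nonzero degree, and compatibility with $\delta$ is automatic except on the generators of degree $-1$. On those it says that the Jacobi identity and the relations $(E_n)$ hold. Thus such a morphism is the same as a morphism $\HS\to\LP$.

By the relation $\phi[a,b]=[\phi a,\phi b]$, every operation of $\LP$ with output colour $\fh$ can be written as $P(\phi a_1,\dots,\phi a_m,x_1,\dots,x_n)$ for a multilinear Lie polynomial $P$. This $P$ is unique, as we see by taking $\fg=\fh$ to be a free Lie algebra and $\phi=\mathrm{id}$. We may therefore erase $\phi$, and the theorem becomes the following statement.

\begin{quote}
\emph{There is exactly one sequence of multilinear Lie polynomials $f_n(a;x_1,\dots,x_n)$, symmetric in the $x_i$, such that $f_0(a)=a$ and all the $(E_n)$ hold. It is given by \eqref{eq:JB} with $\phi=\mathrm{id}$.}
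\end{quote}

We shall use \emph{polarization}: if a multilinear Lie polynomial is symmetric in $y_1,\dots,y_k$ and vanishes when these are all replaced by one letter $x$, then it is zero. Indeed, substituting $x=y_1+\dots+y_k$ and taking the multilinear part gives back $k!$ times the polynomial.

\subsection{Uniqueness}
Suppose that two solutions $f$ and $f'$ agree up to index $n$, and put $g=f_{n+1}-f'_{n+1}$. In $(E_n)$, the index $n+1$ occurs only in the summand with $I=\emptyset$. Subtracting the two instances of $(E_n)$ gives
\[
g(b;a,x_1,\dots,x_n)=g(a;b,x_1,\dots,x_n).
\]
Since $g$ is also symmetric in its last $n+1$ arguments, it is symmetric in all $n+2$ of them. But $g(x;x,\dots,x)=0$, because $[x,x]=0$. By polarization $g=0$. As $f_0=f'_0$, induction gives $f=f'$.

\subsection{Existence}
Let $L$ be the free Lie algebra on $a,b,x$, completed with respect to word length. Let $\cD$ be the Lie algebra of continuous derivations of $L$ that kill $a$ and $b$. By freeness, $D\mapsto Dx$ is a bijection $\cD\to L$. Form the semidirect product $M=\cD\ltimes L$, with bracket
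\[
[D+u,\,D'+v]=[D,D']+\big(Dv-D'u+[u,v]\big)\qquad(D,D'\in\cD,\ u,v\in L).
\]

Let $R=[\,\cdot\,,x]$, an inner derivation of $M$. For $k\ge1$, the operator $R^k$ maps $M$ into the ideal $L_{\ge k}$ of $M$ consisting of series in words of length at least $k$. Hence power series in $R$ converge. Moreover $e^R$ preserves brackets, by the Leibniz rule $R^k[p,q]=\sum_i\binom ki[R^ip,R^{k-i}q]$.

For $D\in\cD$ we have $R(D)=Dx$, so the exponential series reads
\begin{equation}\label{eq:gauge}
e^R(D)=D+\frac{e^R-1}{R}(Dx).
\end{equation}
The inverse of the series $(e^t-1)/t$ is $\beta(t)$. Therefore, for $D\in\cD$ and $c\in L$,
\begin{equation}\label{eq:char}
e^R(D)=D+c\quad\Longleftrightarrow\quad Dx=\beta(R)c .
\end{equation}

Define $D_a,D_b\in\cD$ by $D_ax=\beta(R)a$ and $D_bx=\beta(R)b$. By \eqref{eq:char}, and because $D_ab=D_ba=0$,
\begin{equation}\label{eq:key}
\boxed{\;e^R\big([D_a,D_b]\big)=[D_a+a,\,D_b+b]=[D_a,D_b]+[a,b].\;}
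\end{equation}
By \eqref{eq:char} again, $[D_a,D_b]x=\beta(R)[a,b]$. That is,
\begin{equation}\label{eq:action}
\beta(R)[a,b]=D_a\big(\beta(R)b\big)-D_b\big(\beta(R)a\big).
\end{equation}

It remains to read off the Taylor coefficients. Let $f_n$ be given by \eqref{eq:JB} with $\phi=\mathrm{id}$. Then $f_0(c)=c$ and $\beta(R)c=\sum_nf_n(c;x^n)/n!$. The derivation $D_a$ kills $b$, and $f_{j+1}$ is symmetric in its last $j+1$ arguments, so
\[
D_a\big(\beta(R)b\big)=\sum_{j\ge0}\frac{f_{j+1}(b;D_ax,x^j)}{j!}
=\sum_{i,j\ge0}\frac{f_{j+1}\big(b;f_i(a;x^i),x^j\big)}{i!\,j!}.
\]
The same holds with $a$ and $b$ interchanged. For $i+j=n$ there are $n!/(i!\,j!)$ splittings $I\sqcup J=[n]$ with $|I|=i$. Hence the part of \eqref{eq:action} of degree $n$ in $x$, multiplied by $n!$, is $(E_n)$ with $x_1=\dots=x_n=x$. Both sides of $(E_n)$ are symmetric in the $x_i$, so polarization gives $(E_n)$ itself. This proves the theorem. \qed

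\end{document}
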